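\documentclass[]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{sectsty}
\usepackage{yhmath}
\usepackage{mathrsfs}
\usepackage{hyperref}
\hypersetup{hidelinks}
\sectionfont{\scshape\centering\fontsize{12}{14}\selectfont}
\subsectionfont{\scshape\fontsize{12}{14}\selectfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\V}{\mathscr{V}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Dc}{\wideparen{\mathcal{D}}}
\newcommand{\wD}{\wideparen{D}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\uEnd}{\underline{\operatorname{End}}}
\DeclareMathOperator{\Strat}{Strat}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\RMod}{RMod}
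\DeclareMathOperator{\DMod}{DMod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\dSp}{dSp}
\DeclareMathOperator*{\colim}{colim}

\title{\large \bf Stratifications on a derived rigid space are complete $\wideparen{\mathcal{D}}$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that quasi-coherent sheaves on the stratifying stack of an arbitrary derived rigid space are the same as complete modules over its derived ring of infinite-order differential operators, and that every module with Fr\'echet cohomology is complete. This extends Soor's embedding to an equivalence of $\infty$-categories and removes its smoothness hypothesis. We also determine exactly when the completeness condition can be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}

There are two standard ways to say what a $\mathcal{D}$-module is. One can write down a ring of differential operators and take its modules, or one can identify nearby points of the space and take quasi-coherent sheaves on the quotient. For schemes of finite type over a field of characteristic zero the two answers agree, even in the presence of singularities, provided that the ring is understood in a derived sense \cite{GR,Jiang}. This article is about the same comparison in rigid geometry, where the relevant ring is the ring $\Dc$ of Ardakov and Wadsley \cite{AW}.

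Fix a complete extension $K$ of $\mathbf{Q}_p$ and let $\V=D(\mathsf{CBorn}_K)$ be the derived $\infty$-category of complete bornological $K$-vector spaces. Soor \cite{Soor24} attaches to a derived rigid space $X$ its \emph{stratifying stack} $X_\str$, the quotient of $X$ by the analytic germ of the diagonal, and sets $\Strat(X):=\QCoh(X_\str)$. Suppose that $X=\dSp(A)$ is a derived affinoid, let $q_X:X\to X_\str$ be the quotient map, and put
\begin{equation}
P_X:=q_{X,*}1_X,\qquad \Dc(X):=\uEnd(P_X)\in\operatorname{Alg}(\V).
\end{equation}
This is the algebra called $\mathcal{D}^\infty_X1_X$ in \cite{Soor25}. It comes with an adjunction
\begin{equation}
F_X=-\otimes_{\Dc(X)}P_X:\ \RMod_{\Dc(X)}\ \rightleftarrows\ \Strat(X)\ :G_X=\uHom(P_X,-).
\end{equation}
The main theorem of \cite{Soor25} can be phrased as follows.

\begin{thm}\cite[Theorem 1.3, Corollary 1.4]{Soor25}\label{thm:soor}
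If $X$ is a classical affinoid with an \'etale map to a polydisk, then $\Dc(X)$ is the Ardakov--Wadsley ring, and $F_X$ is fully faithful on the modules whose cohomology groups are Fr\'echet spaces.
\end{thm}

From this Soor deduces that, on a smooth rigid space, Bode's $\mathcal{C}$-complexes \cite{Bode} embed in $\Strat(X)$. Three questions remain. What are the other objects of $\Strat(X)$? On which modules exactly is $F_X$ fully faithful? What happens if $X$ is singular, non-reduced or derived? We answer all three.

Choose a Tate algebra $B$ and a map $B\to A$ which is surjective on $\pi_0$. Represent $A$ by a connective complex of finite free $B$-modules, and let $A^{(n)}$ be its subcomplex in homological degrees $\leqslant n$. Let $D_n=B\langle p^n\partial\rangle$ be the usual Banach algebras of differential operators on the polydisk. We will see that $\Dc(X)$ is the limit of the tower of left $\Dc(X)$-modules\footnote{If $A$ is bounded, for instance classical, one may replace $A^{(n)}$ by $A$. Then $\mathcal{D}_n(X)$ is the algebra $\uEnd_{D_n}(A\otimes_BD_n)$.}
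\begin{equation}\label{eq:DnX}
\mathcal{D}_n(X):=\uHom_B(A^{(n)},A\otimes_BD_n).
\end{equation}
Call a right $\Dc(X)$-module $N$ \emph{complete} if $N\to\lim_nN\otimes_{\Dc(X)}\mathcal{D}_n(X)$ is an equivalence. Call an object $V\in\V$ \emph{metrizable} if $V\otimes K^\N\to V^\N$ is an equivalence. Every complex with Fr\'echet cohomology, bounded or not, is metrizable.

\begin{thm}[= Theorem \ref{thm:main}]\label{thm:intro}
Let $X$ be any derived affinoid.
\begin{enumerate}[(i)]
\item The functor $G_X$ is an equivalence from $\Strat(X)$ onto the full subcategory of complete $\Dc(X)$-modules, with inverse $F_X$.
\item Every metrizable $\Dc(X)$-module is complete. In particular $F_X$ is fully faithful on modules with Fr\'echet cohomology.
\end{enumerate}
\end{thm}

In particular completeness does not depend on the choices. In the situation of Theorem \ref{thm:soor} one can use the Banach algebras $\mathcal{D}^n_X(X)$ of Ardakov--Wadsley instead of \eqref{eq:DnX}, and then $\Strat(X)\simeq\lim_n\RMod_{\mathcal{D}^n_X(X)}$ (Theorem \ref{thm:smooth}).

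The equivalence commutes with restriction to affinoid subdomains, with no condition on the modules, so it can be globalised.

\begin{thm}[= Theorem \ref{thm:global}]
Let $X$ be any derived rigid space, and let $\DMod(X):=\lim_U\RMod_{\Dc(U)}$, where $U$ runs over the affinoid opens of $X$. Then $\Strat(X)$ is equivalent to the full subcategory of $\DMod(X)$ of locally complete modules. This subcategory contains every module which is metrizable on some affinoid covering.
\end{thm}

The complete modules are the optimal range for Theorem \ref{thm:soor} (Remark \ref{rmk:optimal}). The next result shows that they are almost never all modules. Its second part gives the full answer, in the setting of Theorem \ref{thm:soor}, to ``Problem 1'' of \cite[\S1]{Soor25}.

\begin{thm}[= Propositions \ref{prop:all}, \ref{prop:fixed}]
Let $X=\dSp(A)$ be a derived affinoid.
\begin{enumerate}[(i)]
\item Every $\Dc(X)$-module is complete if and only if $\bigoplus_m\pi_mA$ is finite-dimensional over $K$.
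\item Suppose that $X$ is classical and \'etale over a polydisk of positive dimension, and let $S\in\QCoh(X)$. Then $S\otimes_A\Dc(X)\to q_X^!q_{X,*}S$ is an equivalence if and only if $S$ is metrizable.
\end{enumerate}
\end{thm}

The main difficulty is the singular case. The algebraic comparison rests on Morita theory for a compact generator, but $P_X$ is not compact once $\dim X>0$. Instead we embed $X$ in a polydisk and show that a complete module supported on the germ of $X$ is the completion of its \emph{algebraic} local cohomology along $X$ (Theorems \ref{thm:vanishing} and \ref{thm:kashiwara}). This is not formal: it depends on the roots of Bernstein--Sato polynomials not being $p$-adic Liouville numbers (Appendix \ref{app:b}). When $A$ has infinitely many nonzero homotopy groups we also need a Nakayama lemma for metrizable modules (Appendix \ref{app:nak}).

Several neighbouring results are known. In the solid setting, Rodr\'iguez Camargo \cite{RC} proved Cartier duality between an analytic vector bundle and the classifying stack of the germ of its dual, and embedded analytic $D$-modules in algebraic ones. Our \S\ref{sec:smooth} is a bornological counterpart of those results, and a comparison with $\Dc$-modules on smooth varieties is announced in \cite{ABLRS}. Kashiwara's equivalence, and descent along $X\to X_{\mathrm{dR}}$ for singular $X$, are proved for the analytic de Rham stack in \cite{RC,ABLRS}. For $X_\str$, Kashiwara's equivalence is proved in \cite{Soor24} for immersions which locally have a retraction. We know of no earlier description of either category by a ring of operators when $X$ is singular.

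The growth estimate in \S\ref{sec:invert} adapts to bimodules an argument of Bitoun and Bode \cite{BB}; see \cite{ABW} for related results on local cohomology. The Morita theory in \S\ref{sec:main} is modelled on \cite{DG}. The interaction of metrizability with countable products is studied in \cite[\S5]{BBK} and is exploited in \cite[Lemma 4.4]{Soor25}. We do not address the separate question, raised in \cite[\S8]{Soor25}, of singling out $\mathcal{C}$-complexes by a finiteness condition.

\section{Reminders on bornological modules and stratifications}

We follow the foundations and size conventions of \cite{Soor24,Soor25}. The $\infty$-category $\V$ is stable, compactly generated and presentably symmetric monoidal, with compact unit, and it carries the left $t$-structure. Tensor products are completed, and they are over $K$ when unadorned.\footnote{The tensor product of two stratifications is the one in $\Strat(X)$.} Tensor products, Homs, limits and colimits are derived. In a $\V$-linear $\infty$-category, $\uHom$ denotes the $\V$-valued Hom. We write $\thick(M)$ for the smallest full stable subcategory which contains $M$ and is closed under retracts.

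Let $B$ be a classical affinoid algebra. There is a colimit-preserving symmetric monoidal functor from the derived category of abstract $B$-modules to $\Mod_B=\Mod_B\V$. It sends a finitely generated module to the associated Banach module, because finite free resolutions are strict. Hence it sends any module to the bornological union of its finitely generated submodules \cite[Proposition 3.14(iii)]{Soor25}. There is a similar functor for modules over a ring $B[\partial]$ of finite-order differential operators. It is compatible with forgetting to $B$, because $B[\partial]$ is a direct sum of copies of $B$. We use these functors without further mention.

\subsection{Metrizable complexes}

\begin{defn}
An object $V\in\V$ is \emph{metrizable} if the natural map $V\otimes K^\N\to V^\N$ is an equivalence. A module is metrizable if its underlying object of $\V$ is.
\end{defn}

\begin{lem}\label{lem:metr}
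Let $W$ be a Banach space of countable type.
\begin{enumerate}[(i)]
\item The functors $W\otimes-$ and $K^\N\otimes-$ are $t$-exact and commute with countable limits.
\item An object $V$ is metrizable if and only if every $H^jV$ is. Fr\'echet spaces are metrizable.
\item Metrizable objects form a thick subcategory, which is stable under countable limits and under $W\otimes-$.
\item If $V$ is metrizable and $(W_n)_n$ is a tower of Banach spaces of countable type, then $V\otimes\lim_nW_n\simeq\lim_nV\otimes W_n$.
\end{enumerate}
\end{lem}

\begin{proof}
For each assertion about countable limits it is enough to treat countable products. Products in $\V$ are $t$-exact and are computed termwise.

(i): The space $W$ is a retract of $c_0:=c_0(\N)$, so assume $W=c_0$. For $V\in\mathsf{CBorn}_K$, the space $c_0\otimes V$ is the union of the spaces $c_0(\N,V_L)$ of null sequences, where $V_L\subseteq V$ runs over the Banach spaces with bounded unit ball $L$. This construction preserves kernels and strict exact sequences, so it is $t$-exact. Suppose given, for each $i\in\N$, such a ball $L_i\subseteq V_i$ and a null sequence in $L_i$. Together these form a sequence in the ball $\prod_ip^{-i}L_i$ which is null for the gauge norm of that ball. Therefore $c_0\otimes\prod_iV_i=\prod_i(c_0\otimes V_i)$.

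The space $K^\N$ is the colimit of the spaces $\{(a_k):a_k/\lambda_k\to0\}\cong c_0$, where $\lambda$ runs over sequences in $K^\times$, preordered by boundedness of the ratio. By a diagonal argument this colimit is $\aleph_1$-filtered. Such colimits are $t$-exact and commute with countable limits in $\V$ \cite[Propositions 2.6, 2.7]{Soor25}, which gives the claim for $K^\N$.

(ii): The first assertion follows from $t$-exactness. The colimit just used shows that Banach spaces are metrizable. Metrizable objects are stable under $\aleph_1$-filtered colimits, and a Fr\'echet space is such a colimit of Banach spaces \cite[Lemma 3.9]{Soor25}.

(iii): This follows from (i).

(iv): We may replace the limit by $c_0^\N$. By (iii), $V\otimes c_0^\N\simeq V\otimes c_0\otimes K^\N\simeq(V\otimes c_0)^\N$.
\end{proof}

\subsection{The stratifying stack}

Let $X=\dSp(A)$ be a derived affinoid. Thus $A$ is a connective commutative algebra in $\V$, the algebra $\pi_0A$ is affinoid, and each $\pi_mA$ is a finite $\pi_0A$-module. Let $X^{[k]}$ be the germ of the diagonal in $X^{k+1}$. It is the affine object whose algebra is the colimit of the algebras of the affinoid neighbourhoods of the diagonal. The prestack $X_\str$ is the colimit of the groupoid $X^{[\bullet]}$, so that $\Strat(X)=\lim_{[k]\in\Delta}\QCoh(X^{[k]})$.

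The map $q_X$ is affine, so $q_{X,*}=q_{X,!}$ preserves colimits and satisfies base change and the projection formula. The functor $q_X^*$ is conservative, and the right adjoint of $q_{X,*}$ is $q_X^!=\uHom(P_X,-)$. In particular $\Dc(X)=q_X^!q_{X,*}1_X$, with the product induced by the counit, as in \cite[Lemma 4.1]{Soor25}.

\begin{lem}\label{lem:geom}
Let $X=\dSp(A)$ be a derived affinoid.
\begin{enumerate}[(i)]
\item There is a map $B=K\langle x_1,\dots,x_r\rangle\to A$ which is surjective on $\pi_0$. The $B$-module $A$ is represented by a connective complex of finite free modules.
\item For $Y=\dSp(B)$, the groupoid $X^{[\bullet]}$ is the \v{C}ech nerve of $X\to Y_\str$.
\item If $U\subseteq X$ is an affinoid subdomain, then $U\simeq U_\str\times_{X_\str}X$.
\end{enumerate}
\end{lem}

\begin{proof}
(i): Choose a surjection $B\to\pi_0A$ and lift the coordinates to get $K[x]\to A$. The Koszul complex shows that $B\otimes_{K[x]}B\simeq B$. So $B$-modules form a full subcategory of $K[x]$-modules, which is closed under limits and extensions. It contains each $\pi_mA$ and hence $A$. Thus $A\simeq A\otimes_{K[x]}B$ is a $B$-algebra. Since $B$ is Noetherian, the required complex is built by attaching finitely many cells in each degree.

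(ii), (iii): Let $\Delta_n\subseteq X^{k+1}$ be the locus where the $k+1$ copies of each $x_i$ differ by at most $|p|^n$. These are quasi-compact opens whose intersection is the diagonal. By compactness of the constructible topology they are cofinal among its neighbourhoods. They are pulled back from the corresponding loci in $Y^{k+1}$, so $X^{[k]}=X^{k+1}\times_{Y^{k+1}}Y^{[k]}$, which is (ii). For the same reason the sets $\Delta_n\cap(U\times X^k)$ eventually lie in $U^{k+1}$, and are cofinal among the neighbourhoods of the diagonal of $U$. Thus $U^{[k]}=U\times_XX^{[k]}$. So $U^{[\bullet]}\to X^{[\bullet]}$ is Cartesian, which gives (iii).
\end{proof}

By (iii), the map $U_\str\to X_\str$ is affine, and the direct image of the unit is an idempotent algebra $e_U\in\Strat(X)$ with $q_X^*e_U=A_U$. We identify $\Strat(U)$ with the $e_U$-modules in $\Strat(X)$. Then restriction is $-\otimes e_U$, and $P_U=P_X\otimes e_U=q_{X,*}A_U$.

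\section{The smooth case}\label{sec:smooth}

In this section $Y=\dSp(B)$ is a classical affinoid with \'etale coordinates $x_1,\dots,x_r$ and dual derivations $\partial_1,\dots,\partial_r$. We write $q=q_Y$ and $P=P_Y$. Put $O_n=K\langle p^n\partial\rangle$ and $O_\infty=\lim_nO_n$; this limit is concentrated in degree zero by the proof of \cite[Lemma 4.4]{Soor25}. We have the algebras
\begin{equation}
D=\bigoplus_\alpha B\partial^\alpha,\qquad D_n=B\otimes O_n,\qquad\wD=\lim_nD_n=B\otimes O_\infty,
\end{equation}
where $n$ is always assumed large. In each of them the coefficients may equally be written on the right.

The bimodule $D$ is resolved by the Koszul complex of the operators $\partial_i\otimes1-1\otimes\partial_i$ on $D\otimes_BD$. This is the Spencer resolution. Moreover $B$ is perfect over the regular ring $B\otimes B$. Therefore
\begin{equation}\label{eq:spencer}
D\in\thick(D\otimes_BD)\subseteq\thick(D\otimes D)\quad\text{as $D$-bimodules.}
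\end{equation}
Together with Lemma \ref{lem:metr}(i), this shows that $-\otimes_DL$ commutes with countable limits whenever the $D$-module $L$ is a Banach space of countable type. The same holds for $-\otimes_BL$.

For a right $D$-module $N$ set $\Lambda N:=\lim_nN\otimes_DD_n$. We call $N$ \emph{$\Lambda$-complete} if $N\to\Lambda N$ is an equivalence.

\begin{lem}\label{lem:Lambda}
The functor $\Lambda$ is a localization of $\RMod_D$ whose image is equivalent to $\lim_n\RMod_{D_n}$, and $N\otimes_DD_n\simeq\Lambda N\otimes_DD_n$. Every $D_n$-module is $\Lambda$-complete.
\end{lem}

\begin{proof}
Let $L$ be a Banach right $D_n$-module. By the Spencer resolution, $L\otimes_DD_n$ is the Koszul complex of the operators $\xi_i-\partial_i$ on $L\langle p^n\xi\rangle$. The $p^n\partial_i$ are commuting power-bounded operators on $L$, so the substitution $\xi\mapsto\xi+\partial$ is an automorphism of $L\langle p^n\xi\rangle$. It follows that $L\otimes_DD_n\simeq L$. Taking $L=D_n$, we find $N\otimes_DD_n\simeq N$ for every $N\in\RMod_{D_n}$. This gives the last assertion.

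The functor $\RMod_D\to\lim_n\RMod_{D_n}$ has the right adjoint $(N_m)_m\mapsto\lim_mN_m$. The counit is an equivalence, because
\begin{equation}
(\lim_mN_m)\otimes_DD_n\simeq\lim_{m\geqslant n}(N_m\otimes_DD_n)\simeq\lim_{m\geqslant n}(N_m\otimes_{D_m}D_n)\simeq N_n.
\end{equation}
The monad of this adjunction is $\Lambda$, and the other assertions follow.
\end{proof}

The object $P$ is given by the cosimplicial module $[k]\mapsto\mathcal{O}(Y^{[k+1]})$. Its terms lie in degree zero by \cite[Theorem 4.5]{Soor25}, and $\wD$ acts on them through the last variable. So $P$ is a left $\wD$-module in $\Strat(Y)$. By the same theorem,
\begin{equation}
J:=q^*P=\colim_nJ_n,\qquad J_n=B\otimes K\langle t/p^n\rangle.
\end{equation}
Here $\partial_i\in D$ acts as $\partial/\partial t_i$, and a function in $D$ acts through its Taylor series. In this way $J_n$ is a left $D_n$-module. We study the adjunction
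\begin{equation}
F=-\otimes_DP:\ \RMod_D\rightleftarrows\Strat(Y)\ :G=\uHom(P,-).
\end{equation}
Note that $F(S\otimes_BD)=q_*S$ for $S\in\Mod_B$.

\begin{lem}\label{lem:gen}
\begin{enumerate}[(i)]
\item Each $M\in\Strat(Y)$ lies in $\thick(V\otimes P)$ for some $V\in\V$.
\item For $S\in\Mod_B$ there is an equivalence $G(q_*S)\simeq\lim_nS\otimes_BD_n$ of right $D$-modules under $S\otimes_BD$.
\end{enumerate}
\end{lem}

\begin{proof}
(i): Integration in $t_i$ is a bounded map $J_n\to J_{n+1}$. Hence the cohomological Koszul complex of the $\partial_i$ on $J$ is homotopy equivalent to $B$. As $q^*$ is conservative, the corresponding Koszul complex on $P$ is the unit object. So $1\in\thick(P)$, and $M\in\thick(M\otimes P)=\thick(q_*q^*M)$. Since $B$ is a perfect bimodule, $q^*M\in\thick(V\otimes B)$, where $V$ is the object underlying $q^*M$.

(ii): We have $G(q_*S)=\uHom_B(J,S)=\lim_n\uHom_B(J_n,S)$. The pairing $(u,j)\mapsto(uj)|_{t=0}$ gives a map of towers of right $D$-modules $S\otimes_BD_n\to\uHom_B(J_n,S)$, compatible with the maps from $S\otimes_BD$. In $\V$ it is the map $S\otimes O_n\to\uHom(K\langle t/p^n\rangle,S)$. Since $|\alpha!|\geqslant|p|^{|\alpha|}$, the series $\sum_\alpha t^\alpha\otimes\partial^\alpha/\alpha!$ converges in $K\langle t/p^{n+2}\rangle\otimes O_n$. Contraction with it is a map $\uHom(K\langle t/p^{n+2}\rangle,S)\to S\otimes O_n$, and both composites are transition maps. So the two limits agree.
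\end{proof}

Taking $S=B$ recovers the identification $\wD\simeq\Dc(Y)$ of \cite[Proposition 4.6]{Soor25}.

\begin{thm}\label{thm:smooth}
\begin{enumerate}[(i)]
\item The functor $G$ is fully faithful and $GF\simeq\Lambda$. Hence $\Strat(Y)\simeq\lim_n\RMod_{D_n}$.
\item If $N\in\RMod_D$ is metrizable, then $N\otimes_D\wD\simeq\Lambda N$, and this is metrizable.
\item One has $\wD\otimes_D\wD\simeq\wD$. So $\RMod_{\wD}$ is a full subcategory of $\RMod_D$, and it contains the image of $G$.
\end{enumerate}
\end{thm}

\begin{proof}
(i): We have $q^*FN=\colim_n(N\otimes_DD_n)\otimes_{D_n}J_n$. So $FN\to F\Lambda N$ is an equivalence by Lemma \ref{lem:Lambda}. By Lemma \ref{lem:gen}(ii), $F$ therefore inverts the unit at $V\otimes D$. By the triangle identity the counit is an equivalence at $V\otimes P$, and by Lemma \ref{lem:gen}(i) it is an equivalence everywhere. The image of $G$ is then the thick subcategory generated by the modules $\Lambda(V\otimes D)$. It consists of $\Lambda$-complete modules. It contains them all, since $N\in\thick(N\otimes D)$ by \eqref{eq:spencer}. So the localizations $GF$ and $\Lambda$ agree.

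(ii): By Lemma \ref{lem:metr}, $N\otimes\wD\simeq\lim_nN\otimes D_n$, and this is metrizable. Now use \eqref{eq:spencer}.

(iii): Apply (ii) to the Fr\'echet module $\wD=\Lambda D$.
\end{proof}

\begin{lem}\label{lem:resY}
Let $U\subseteq Y$ be an affinoid subdomain and $M\in\Strat(Y)$. Then $G(M)\otimes_BB_U\simeq G(M\otimes e_U)$ under $G(M)$.
\end{lem}

\begin{proof}
Put $N=GM$ and $D_U=B_U[\partial]=D\otimes_BB_U=B_U\otimes_BD$. Let $N'=N\otimes_DD_U=N\otimes_BB_U$. The map $P\to D_U\otimes_DP=q_*B_U$ is the localization $P\to P\otimes e_U$. Hence $FN\to FN'$ is the localization $M\to M\otimes e_U$. It remains to show that $N'$ is $\Lambda$-complete.

By Lemma \ref{lem:gen} we may assume $N=\lim_nV\otimes D_n$. Then $N'=\lim_nV\otimes(D_n\otimes_DD_U)$. The right $D$-module $D_n\otimes_DD_U=O_n\otimes B_U$ is a Banach space, so the action extends to $D_m$ for some $m$. By Lemma \ref{lem:Lambda}, $N'$ is a limit of $\Lambda$-complete modules.
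\end{proof}

\section{Inverting a function}\label{sec:invert}

From now on $Y$ is a polydisk and $B=K\langle x_1,\dots,x_r\rangle$. \emph{Transposition}, which fixes $B$ and sends $\partial_i$ to $-\partial_i$, is an anti-automorphism of $D$, $D_n$ and $\wD$. It identifies $D^e:=D\otimes D^{\mathsf{op}}$ and $D^e_n:=D_n\otimes D_n^{\mathsf{op}}$ with the algebras $D$ and $D_n$ of $Y\times Y$. As an abstract ring, $D^e$ is Noetherian of finite global dimension, since its associated graded ring is. For large $n$, the ring $D^e_n$ is Noetherian and flat over $D^e$ \cite[\S2]{Bode}.

Fix $0\neq f\in B$. Let $B_m=B\langle z\rangle/(fz-p^m)$ be the algebra of the subdomain $\{|f|\geqslant|p|^m\}$, and let $D[1/f]=B[1/f][\partial]$. This is a union of Banach $B$-bimodules which are finite on either side, so we may regard it as an abstract $D^e$-module. Put
\begin{equation}
L_n:=D_n\otimes_DD[1/f]\otimes_DD_n=D^e_n\otimes_{D^e}D[1/f].
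\end{equation}

\begin{prop}\label{prop:factor}
The $D^e$-module $D[1/f]$ is perfect. For every large $n$ there exist $m$ and $n'\geqslant n$ such that $L_{n'}\to L_n$ factors, as a map of left $B$-modules, through a $B_m$-module.
\end{prop}

\begin{proof}
By Proposition \ref{prop:b} there are $\Theta(s)\in D[s]$, $b(s)\in K[s]$, $k\in\N$ and $c>0$ such that
\begin{equation}\label{eq:b}
\Theta(s)f^{s+1}=b(s)f^s,\qquad\prod_{i=k+1}^{k+j}|b(-i)|\geqslant c^j\quad(j\geqslant1).
\end{equation}
Define a ring map $\rho:D\to D^e$ by $\rho(g)=g\otimes1$ for $g\in B$, and $\rho(\partial_i)=\partial_i\otimes1-1\otimes\partial_i$. Through $\rho$, the ring $D$ acts on $B[1/f]\subseteq D[1/f]$ in the usual way. So
\begin{equation}\label{eq:recursion}
f^{-i}=b(-i)^{-1}\rho(\Theta(-i))\cdot f^{-i+1}\qquad(i>k).
\end{equation}
Hence $f^{-k}$ generates $D[1/f]$ over $D^e$, and $D[1/f]$ has a finite resolution by finite projective modules. After tensoring with $D^e_n$ this resolution stays exact by flatness, and it is strict because $D^e_n$ is a Noetherian Banach algebra. Thus $L_n$ is a finite Banach $D^e_n$-module in degree zero, in which $D[1/f]$ has dense image.

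The elements $\rho(\Theta(-i))$ are bounded in $D^e_n$ independently of $i$, since $|i|\leqslant1$. By \eqref{eq:b} and \eqref{eq:recursion}, the norm of $f^{-j}$ in $L_n$ grows at most exponentially in $j$. Choose $m$ so that the elements $p^{mj}f^{-j}$ are bounded in $L_n$. Then $z^j\mapsto p^{mj}f^{-j}$ defines a bounded left $B$-linear map $B_m\to L_n$. Using the right action of $O_n$ on $L_n$, extend it to $\beta:B_m\otimes O_n\to L_n$.

Choose $n'\geqslant n$ so large that $B_m\otimes O_{n'}$ is a Banach algebra of differential operators on $\dSp(B_m)$. It receives compatible maps from $D_{n'}$ and from $D[1/f]$. So there is a bounded $D^e_{n'}$-linear map $\alpha:L_{n'}\to B_m\otimes O_{n'}$. The composite $\beta\alpha$ agrees with the transition map on the elements $g\partial^\gamma$ with $g\in B[1/f]$. These span a dense subspace, so the two maps are equal.
\end{proof}

\begin{thm}\label{thm:vanishing}
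Let $N$ be a $\Lambda$-complete right $D$-module with $N\otimes_BB_m=0$ for all $m$. Then $\Lambda(N\otimes_DD[1/f])=0$. If $N$ is also metrizable, then $N\otimes_DD[1/f]\otimes_D\wD=0$.
\end{thm}

\begin{proof}
For a $D$-bimodule $\Xi$ consider the natural maps
\begin{equation}
N\otimes_D\Xi\otimes_D\wD\longrightarrow\Lambda(N\otimes_D\Xi)\longrightarrow\lim_nN\otimes_D(D_n\otimes_D\Xi\otimes_DD_n).
\end{equation}
For $\Xi=D\otimes D$ these are $N\otimes\wD\to\lim_nN\otimes D_n\to\lim_n(N\otimes_DD_n)\otimes D_n$. The second is an equivalence, because $N$ is $\Lambda$-complete and $-\otimes D_n$ commutes with countable limits. The first is an equivalence if $N$ is metrizable. The same then holds for every perfect $\Xi$, in particular for $D[1/f]$.

It remains to see that $\lim_nN\otimes_DL_n=0$. By \eqref{eq:spencer} this object lies in $\thick(\lim_nN\otimes_BL_n)$. For a $B_m$-module $L$ we have $N\otimes_BL=(N\otimes_BB_m)\otimes_{B_m}L=0$. So by Proposition \ref{prop:factor}, for each $n$ some transition map $N\otimes_BL_{n'}\to N\otimes_BL_n$ is null. The limit of such a tower is zero.
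\end{proof}

\section{Proof of the main result}\label{sec:main}

Let $X=\dSp(A)$ be a derived affinoid and choose $B\to A$ as in Lemma \ref{lem:geom}. We keep the notation $q,P,D,F,G$ for the polydisk $Y$. Let $f_1,\dots,f_l$ be nonzero generators of $I=\ker(B\to\pi_0A)$.

Let $\Perf_I$ be the category of perfect $B$-complexes whose cohomology is killed by a power of $I$. A finite $B/I$-module $W$ is perfect over $B$, and it is a retract of both $A\otimes_BW$ and $B/I\otimes_BW$. Therefore
\begin{equation}\label{eq:perf}
\Perf_I=\thick(B/I)\subseteq\thick(A)\quad\text{in }\Mod_B.
\end{equation}
Fix $T$ with $\thick(T)=\Perf_I$. For example $T=B/I$ will do, and so will $T=A$ if $A$ is bounded. The dual $T^\vee$ also generates $\Perf_I$.

\subsection{Kashiwara's equivalence}

Consider the \v{C}ech complex of $D$-bimodules
\begin{equation}
\Gamma:=\Big[D\to\bigoplus_iD[1/f_i]\to\bigoplus_{i<j}D[1/f_if_j]\to\cdots\Big],
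\end{equation}
with $D$ in degree zero. The cone of $\Gamma\to D$ is a finite extension of shifts of bimodules $D[1/f]$ with $0\neq f\in I$.

\begin{lem}\label{lem:Gamma}
The bimodule $\Gamma$ lies in $\thick\big((D\otimes_BT^\vee)\otimes(T\otimes_BD)\big)$.
\end{lem}

\begin{proof}
We may replace both $T$ and $T^\vee$ by $B/I$, and work with abstract $D^e$-modules. Put $B^e=B\otimes B$ and write $B/I\otimes B/I=B^e/I^e$. The complex $\Gamma$ computes the local cohomology of $D$ along $I$ for the left $B$-action, and also for the right one. So its cohomology is $I^e$-power torsion. Hence, as a complex of $B^e$-modules, $\Gamma$ lies in the localizing subcategory generated by $B^e/I^e$. By the Spencer resolution for $D^e$, the $D^e$-module $\Gamma$ lies in the localizing subcategory generated by the compact object $D^e\otimes_{B^e}B^e/I^e$. But $\Gamma$ is compact by Proposition \ref{prop:factor}, so it lies in the thick subcategory generated by this object \cite[Lemma 2.2]{Neeman}.
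\end{proof}

Let $Y_m=\{|f_1|,\dots,|f_l|\leqslant|p|^m\}\subseteq Y$ and $e=\colim_me_{Y_m}$. This is an idempotent algebra, and we write $\Strat_X(Y)\subseteq\Strat(Y)$ for the full subcategory of $e$-modules. Since $A\otimes_BB_{Y_m}=A$, it contains the commutative algebra $Q:=q_*A$. So it contains $q_*S$ for every $S\in\thick(A)$.

If $0\neq f\in I$, then $\{|f|\geqslant|p|^m\}$ is disjoint from $Y_{m'}$ for large $m'$. By Lemma \ref{lem:resY}, it follows that
\begin{equation}\label{eq:support}
G(M)\otimes_BB\langle p^m/f\rangle=0\qquad\text{for all }M\in\Strat_X(Y)\text{ and all }m.
\end{equation}

\begin{thm}\label{thm:kashiwara}
\begin{enumerate}[(i)]
\item For $M\in\Strat_X(Y)$, the map $F(GM\otimes_D\Gamma)\to FGM\simeq M$ is an equivalence. In particular $M\in\thick(V\otimes Q)$ for some $V\in\V$.
\item Pullback is an equivalence $\Strat_X(Y)\simeq\Strat(X)$, under which $Q$ corresponds to $P_X$.
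\end{enumerate}
\end{thm}

\begin{proof}
(i): By \eqref{eq:support} and Theorem \ref{thm:vanishing}, the module $GM\otimes_DD[1/f]$ is killed by $\Lambda=GF$ for $0\neq f\in I$. It is therefore killed by $F$, which proves the first claim. By Lemma \ref{lem:Gamma} we get $M\in\thick(V\otimes q_*T)$ with $V=GM\otimes_BT^\vee$. Now use \eqref{eq:perf}.

(ii): By (i) with $M=e$, the map $e\to Q$ is descendable. By \cite[Proposition 3.22]{Mathew},
\begin{equation}
\Strat_X(Y)\simeq\lim_{[k]\in\Delta}\Mod_{Q^{\otimes(k+1)}}\Strat(Y).
\end{equation}
As $X\to Y_\str$ is affine, Lemma \ref{lem:geom}(ii) identifies the right side with $\lim\QCoh(X^{[\bullet]})=\Strat(X)$. The equivalence commutes with pullback to $X$, hence with the right adjoints, and so it sends $Q$ to $P_X$.
\end{proof}

From now on we identify $\Strat(X)$ with $\Strat_X(Y)$. Since $A$ is metrizable, Lemmas \ref{lem:gen}(ii) and \ref{lem:metr}(iv) give $GQ=A\otimes_B\wD$. Therefore
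\begin{equation}\label{eq:ring}
\Dc(X)\simeq\uEnd_{\wD}(A\otimes_B\wD),\qquad G_XM\simeq\uHom_B(A,GM)\simeq\lim_n\uHom_B(A^{(n)},GM).
\end{equation}
For example, if $A=B/(f)$, then $\Dc(X)$ is the two-term complex given by right multiplication by $f$ on $\wD/f\wD$. We also see that $\Dc(X)$ acts on the left of $A\otimes_BD_n=GQ\otimes_DD_n$, and hence on the tower \eqref{eq:DnX}, in which $\uHom_B$ refers to the right $B$-action on $D_n$. The limit of this tower is $\Dc(X)$.

\subsection{Perfect generators}

Put $E_T=\uEnd(q_*T)$ and consider the adjunction
\begin{equation}
F_T=-\otimes_{E_T}q_*T:\ \RMod_{E_T}\rightleftarrows\Strat_X(Y)\ :G_T=\uHom(q_*T,-).
\end{equation}

\begin{prop}\label{prop:perfect}
\begin{enumerate}[(i)]
\item The functor $G_T$ is fully faithful.
\item Every $N\in\RMod_{E_T}$ lies in $\thick(N\otimes E_T)$.
\item If $N\in\RMod_{E_T}$ is metrizable, then $N\simeq G_TF_TN$, and $GF_TN$ is metrizable.
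\end{enumerate}
\end{prop}

\begin{proof}
Let $R=T\otimes_B\wD=G(q_*T)$. By Theorem \ref{thm:smooth}, $E_T=\uEnd_{\wD}(R)$. We have an adjunction
\begin{equation}
\lambda=-\otimes_{E_T}R:\ \RMod_{E_T}\rightleftarrows\RMod_{\wD}\ :h=\uHom_{\wD}(R,-)=-\otimes_BT^\vee,
\end{equation}
with $F_T=F\lambda$ and $G_T=hG$. The functor $h$ is $\V$-linear and preserves colimits, so $\lambda$ is fully faithful.

We claim that the counit $\lambda hL\to L$ is the map
\begin{equation}
cL:=L\otimes_D\Gamma\otimes_D\wD\longrightarrow L\otimes_D\wD=L.
\end{equation}
By Lemma \ref{lem:Gamma},
\begin{equation}\label{eq:cL}
cL\in\thick(hL\otimes R),
\end{equation}
so $cL$ is in the image of $\lambda$. It remains to show that $h(cL)\to hL$ is an equivalence. Its cone is built from the objects
\begin{equation}
L\otimes_{\wD}\big(\wD\otimes_DD[1/f]\otimes_D\wD\otimes_BT^\vee\big),\qquad0\neq f\in I.
\end{equation}
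Transposition identifies the bracket with $T^\vee\otimes_B\wD\otimes_DD[1/f]\otimes_D\wD$. The module $T^\vee\otimes_B\wD=G(q_*T^\vee)$ is metrizable and satisfies \eqref{eq:support}. So the bracket vanishes by Theorem \ref{thm:vanishing}, and the claim is proved.

(i): Since $\wD\otimes_DP=P$, the claim gives $F_TG_TM=F(cGM)=F(GM\otimes_D\Gamma)$. So the counit is an equivalence by Theorem \ref{thm:kashiwara}(i).

(ii): We have $\lambda N\simeq c\lambda N\in\thick(N\otimes R)$ by \eqref{eq:cL}. Apply $h$.

(iii): We have just seen that $\lambda N\in\thick(N\otimes R)\subseteq\thick(N\otimes\wD)$. By Lemma \ref{lem:metr}, $N\otimes\wD=\Lambda(N\otimes D)$ is $\Lambda$-complete and metrizable. Hence so is $\lambda N$, and $GF_TN=\Lambda\lambda N=\lambda N$. Applying $h$ gives $G_TF_TN=N$.
\end{proof}

\subsection{The general case}

\begin{thm}\label{thm:main}
Let $X=\dSp(A)$ be a derived affinoid.
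\begin{enumerate}[(i)]
\item The functor $G_X:\Strat(X)\to\RMod_{\Dc(X)}$ is fully faithful, and its essential image consists of the complete modules.
\item Every metrizable $\Dc(X)$-module is complete.
\end{enumerate}
\end{thm}

\begin{proof}
Write $E=\Dc(X)=\uEnd(Q)$. For $N\in\RMod_E$ and $S\in\thick(A)\subseteq\Mod_B$, put
\begin{equation}
N(S):=N\otimes_E\uHom(q_*S,Q).
\end{equation}
This is a right $\uEnd(q_*S)$-module. It is exact and contravariant in $S$, and $N(A)=N$. Hence $N(S)$ is metrizable whenever $N$ is, and composition gives an equivalence $(G_XM)(S)\simeq\uHom(q_*S,M)$. By \eqref{eq:perf} this applies to $S=T$.

(i): By Proposition \ref{prop:perfect}(i), the evaluation map $\uHom(q_*T,Q)\otimes_{E_T}q_*T\to Q$ is an equivalence. It is left $E$-linear, so
\begin{equation}\label{eq:FX}
F_XN\simeq F_T(N(T)).
\end{equation}
Under \eqref{eq:FX} the counit $F_XG_XM\to M$ becomes the counit $F_TG_TM\to M$. Thus $G_X$ is fully faithful. Next, $F_XN=F(N\otimes_EGQ)$. Since each $A^{(n)}$ is perfect, \eqref{eq:ring} gives
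\begin{equation}
G_XF_XN\simeq\uHom_B\big(A,\Lambda(N\otimes_EGQ)\big)\simeq\lim_nN\otimes_E\mathcal{D}_n(X).
\end{equation}
So the unit at $N$ is an equivalence exactly when $N$ is complete.

(ii): Let $N$ be metrizable and let $C$ be the cone of $N\to G_XF_XN$. By \eqref{eq:FX} and Proposition \ref{prop:perfect}(iii), $GF_XN$ is metrizable. By \eqref{eq:ring} and Lemma \ref{lem:metr}(iii), so are $G_XF_XN$ and $C$. By (i) we have $F_T(C(T))=F_XC=0$. As $C(T)$ is metrizable, Proposition \ref{prop:perfect}(iii) gives $C(T)=0$. Thus
\begin{equation}\label{eq:Cvanish}
C(S)=0\quad\text{for all }S\in\Perf_I.
\end{equation}
If $A$ is bounded, this finishes the proof.

In general, suppose that $C\neq0$. Choose a prime $\mathfrak{p}\subset B$ maximal among those with $C(A\otimes_BB/\mathfrak{p})\neq0$; the zero ideal is one such prime. Let $S=A\otimes_BB/\mathfrak{p}$, represented by a connective complex $S_\bullet$ of finite free $B/\mathfrak{p}$-modules. For $g\in B\smallsetminus\mathfrak{p}$, the module $B/(\mathfrak{p},g)$ has a finite filtration with quotients $B/\mathfrak{p}'$, where the $\mathfrak{p}'$ are primes strictly containing $\mathfrak{p}$. So $g$ acts invertibly on $C(S)$. Elements of $I$ act null-homotopically on $A$, hence on $C(S)$, and therefore $I\subseteq\mathfrak{p}$.

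Fix $k\geqslant1$. Over the fraction field of $B/\mathfrak{p}$, choose a projector of $S_{k+1}$ onto the cycles. Together with zero in degrees $\leqslant k$ and the identity in degrees $>k+1$, it defines a chain map. Multiplying by a suitable $g_k\in B\smallsetminus\mathfrak{p}$ clears its denominators. We obtain a chain endomorphism $v_k$ of $S_\bullet$ which is zero in degrees $\leqslant k$ and equal to $g_k$ in degrees $>k+1$. The map $g_k-v_k$ factors through the subcomplex $S_{\leqslant k+1}$, which lies in $\Perf_I$. By \eqref{eq:Cvanish}, $v_k$ acts on $C(S)$ as $g_k$ does, that is, invertibly.

Let $Z\subseteq\prod_i\operatorname{End}_B(S_i)$ be the Fr\'echet algebra of chain endomorphisms of $S_\bullet$. It acts on $S$, so $C(S)$ is a metrizable right $Z$-module. The product $a_k=v_k\cdots v_1$ vanishes in degrees $\leqslant k$, so $(\lambda_k)\mapsto\sum_k\lambda_ka_k$ is a continuous map $K^\N\to Z$. Lemma \ref{lem:nak} now gives $C(S)=0$, a contradiction.
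\end{proof}

We also obtain the monadicity theorem \cite[Theorem 4.101]{Soor24} without hypotheses.

\begin{cor}
For every derived affinoid $X$, the adjunction $q_{X,*}\dashv q_X^!$ is monadic. Hence modules over the monad $\mathcal{D}^\infty_X=q_X^!q_{X,*}$ form a full subcategory of $\RMod_{\Dc(X)}$.
\end{cor}

\begin{proof}
The functor $q_X^!$ is conservative by Theorem \ref{thm:main}. Let $M_\bullet$ be a $q_X^!$-split simplicial object. Consider those $W\in\Strat(X)$ for which the skeleta of the internal Hom $\mathcal{H}om(W,M_\bullet)$ form a constant Ind-object \cite[\S3]{Mathew}. They form a thick subcategory. It contains each $V\otimes P_X$, because $\mathcal{H}om(V\otimes P_X,M_\bullet)=q_{X,*}\uHom(V,q_X^!M_\bullet)$ is split. By Theorem \ref{thm:kashiwara} it contains the unit. So every exact functor preserves the colimit of $M_\bullet$, and the Barr--Beck--Lurie theorem applies.
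\end{proof}

\section{Restrictions and globalisation}

The next lemma was proved in \cite[Lemma 6.1]{Soor25} for smooth $X$ and under a Fr\'echet condition on $M$.

\begin{lem}\label{lem:resX}
Let $U$ be an affinoid subdomain of a derived affinoid $X=\dSp(A)$, and let $M\in\Strat(X)$. Then the natural map $G_X(M)\otimes_AA_U\to G_U(M|_U)$ is an equivalence.
\end{lem}

\begin{proof}
The target is $G_X(M\otimes e_U)$. Suppose first that $U=\{|g_i|\leqslant|g_0|\}$ is rational. After adding a large power of $p$ to the list of the $g_i$, we can lift them to $B$. So $U=X\times_YU'$ for a rational subdomain $U'\subseteq Y$. Then $A_U=A\otimes_BB_{U'}$, and $e_U=e\otimes e_{U'}$ because these idempotent algebras have the same pullback to $X$. The functor $-\otimes_BB_{U'}$ commutes with countable limits. By \eqref{eq:ring} and Lemma \ref{lem:resY},
\begin{equation}
G_X(M)\otimes_BB_{U'}\simeq\uHom_B(A,GM\otimes_BB_{U'})\simeq G_X(M\otimes e_{U'}).
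\end{equation}
A general $U$ is a finite union of rational subdomains $U_i$ of $X$. By descent for $\QCoh$, it is enough to check the claim after applying $-\otimes_AA_{U_i}$. By the rational case, applied to $M$ and to $M\otimes e_U$, both sides then become $G_X(M\otimes e_{U_i})$.
\end{proof}

Now let $X$ be any derived rigid space and let $X_w$ be its poset of affinoid opens. Since $\Strat$ is a sheaf in the analytic topology \cite{Soor24}, we have\footnote{Apply the sheaf condition first to the sieve of opens which are contained in some member of $X_w$. Then apply it to each such open, whose affinoid opens are closed under intersection.} $\Strat(X)=\lim_{U\in X_w}\Strat(U)$. The objects $P_U$ are compatible with restriction, by Lemma \ref{lem:geom}(iii) and base change.

By \cite[Theorem 4.8.5.11]{HA}, the functor $E\mapsto(\RMod_E,E)$ from algebras in $\V$ to presentable $\V$-linear $\infty$-categories with a chosen object is left adjoint to $(\mathscr{C},P)\mapsto\uEnd(P)$. Thus $U\mapsto\Dc(U)$ is a presheaf of algebras on $X_w$, and the counits $F_U$ form a natural transformation. Passing to the limit gives a functor
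\begin{equation}
F_X:\ \DMod(X):=\lim_{U\in X_w}\RMod_{\Dc(U)}\longrightarrow\Strat(X).
\end{equation}

\begin{thm}\label{thm:global}
The functor $F_X$ has a fully faithful right adjoint $G_X$, with $(G_XM)_U=G_U(M|_U)$. For $N\in\DMod(X)$ the following are equivalent:
\begin{enumerate}[(a)]
\item $N$ is in the essential image of $G_X$;
\item $N_U$ is complete for every $U\in X_w$;
\item $N_U$ is complete for every $U$ in some affinoid covering of $X$.
\end{enumerate}
These conditions hold if $N_U$ is metrizable for every $U$ in some affinoid covering.
\end{thm}

\begin{proof}
Let $U'\subseteq U$ in $X_w$. Lemma \ref{lem:resX} with $M=P_U$ gives $\Dc(U)\otimes_{A_U}A_{U'}\simeq\Dc(U')$. So extension of scalars along $\Dc(U)\to\Dc(U')$ is $-\otimes_{A_U}A_{U'}$ on underlying modules. Lemma \ref{lem:resX} for general $M$ then says that the right adjoints $G_U$ satisfy the Beck--Chevalley condition. Therefore the adjunctions pass to the limit, with unit and counit computed on each $U$ \cite[Corollary 4.7.4.18]{HA}. Theorem \ref{thm:main}(i) gives full faithfulness and the equivalence of (a) and (b). The unit is in particular a map of quasi-coherent sheaves, so it is an equivalence as soon as it is one on a covering. This gives the equivalence with (c). The last assertion is Theorem \ref{thm:main}(ii).
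\end{proof}

\begin{rmk}
The same proof works with $X_w$ replaced by any covering family of affinoid opens which is closed under passage to affinoid subdomains. For smooth $X$, take the affinoids with \'etale coordinates. On these, $\mathcal{C}$-complexes have Fr\'echet cohomology \cite[Lemma 4.12]{Soor25}, and we recover the embedding of \cite[Theorem 1.7]{Soor25}.
\end{rmk}

\section{On the sharpness of the main result}

\begin{rmk}\label{rmk:optimal}
Let $X$ be a derived affinoid. Suppose that $F_X$ is fully faithful on a full subcategory which contains the free modules $c_0(\Omega)\otimes\Dc(X)$, for all sets $\Omega$. For $N$ in this subcategory, the unit $N\to G_XF_XN$ induces an equivalence on mapping spaces out of these generators. So $N$ is complete. Thus the complete modules form the largest such subcategory.
\end{rmk}

\begin{prop}\label{prop:all}
Let $X=\dSp(A)$ be a derived affinoid. Every $\Dc(X)$-module is complete if and only if $\bigoplus_m\pi_mA$ is finite-dimensional over $K$.
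\end{prop}

\begin{proof}
Write $J_X=q_X^*P_X=\mathcal{O}(X^{[1]})$. Suppose that $\bigoplus_m\pi_mA$ is finite-dimensional. Then the diagonal is open and closed in $X\times X$. So $J_X$ is a direct factor of $A\otimes A$, and it is a perfect $A$-module. Hence $V\otimes\Dc(X)\simeq\uHom_A(J_X,V\otimes A)=G_X(V\otimes P_X)$ is complete for every $V\in\V$. By Proposition \ref{prop:perfect}(ii) with $T=A$, every module is complete.

Conversely, suppose that $G_X$ is an equivalence. Then $P_X$ is compact. Since $q_{X,*}$ preserves colimits, $J_X$ is a compact $A$-module. Let $x$ be a closed point with residue field $K'$, and view it as a rational point of $X_{K'}$. The compact $K'$-module $K'\otimes_AJ_X$ is the colimit of the algebras $C_n$ of a basis of affinoid neighbourhoods of $x$ in $X_{K'}$. Its identity lifts to some $C_n$. So the local ring at $x$ of the classical truncation of $X_{K'}$ is a quotient of the affinoid algebra $\pi_0C_n$. It is therefore both Jacobson and local, and so it has dimension zero.

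As $x$ was arbitrary, $\pi_0A$ is Artinian, and each $\pi_mA$ is finite-dimensional. Now $K'\otimes_AJ_X$ is the factor of $K'\otimes A$ at $x$, which is faithfully flat over the factor of $A$ at $x$. Being compact, it is bounded. There are finitely many points $x$, so $A$ is bounded.
\end{proof}

\begin{prop}\label{prop:fixed}
Let $Y=\dSp(B)$ be classical and \'etale over a polydisk of dimension $r\geqslant1$, and let $S\in\Mod_B$. Then $S\otimes_B\wD\to q^!q_*S$ is an equivalence if and only if $S$ is metrizable.
\end{prop}

\begin{proof}
By Lemma \ref{lem:gen}(ii), the map in question is $S\otimes O_\infty\to\lim_nS\otimes O_n$. For metrizable $S$ it is an equivalence by Lemma \ref{lem:metr}(iv).

For the converse, let $g=\prod_{k\geqslant0}(1-p^k\partial_1)\in O_\infty$. The product of the factors with $k>n$ is a unit of $O_n$. So $g,\partial_2,\dots,\partial_r$ is a regular sequence in $O_n$ with quotient $K^{n+1}$, and the transition maps between these quotients are the projections. In the limit, the Koszul complex of this sequence on $O_\infty$ is $K^\N$. Applying the Koszul complex to the $O_\infty$-linear map $S\otimes O_\infty\to\lim_nS\otimes O_n$ therefore gives the map $S\otimes K^\N\to S^\N$.
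\end{proof}

\appendix

\section{Roots of Bernstein--Sato polynomials}\label{app:b}

Over $\mathbf{C}$, the roots of a Bernstein--Sato polynomial are rational \cite{Kashiwara}. For Tate algebras we only need that they are algebraic. This has a short proof which avoids resolution of singularities. It is an infinitesimal form of Brieskorn's use of field automorphisms in the monodromy theorem \cite{Brieskorn}. In this appendix all modules and tensor products are abstract.

\begin{prop}\label{prop:b}
Let $B=K\langle x_1,\dots,x_r\rangle$ and $0\neq f\in B$. There are $\Theta(s)\in D[s]$ and a monic $b(s)\in K[s]$, whose roots are algebraic over $\mathbf{Q}$, such that $\Theta(s)f^{s+1}=b(s)f^s$. Moreover there are $k\in\N$ and $c>0$ with $\prod_{i=k+1}^{k+j}|b(-i)|\geqslant c^j$ for all $j\geqslant1$.
\end{prop}

\begin{proof}
By \cite[Th\'eor\`eme 3.1.1]{MNM}, such a functional equation holds for some nonzero $b\in K[s]$. Take $b$ monic of least degree, and let $\varpi$ be a monic irreducible factor of $b$. Put
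\begin{equation}
\mathcal{M}=(B[1/f]\otimes_KK[s]_{(\varpi)})f^s,\qquad\mathcal{N}_j=(D\otimes_KK[s]_{(\varpi)})f^{s+j}\quad(j\in\mathbf{Z}).
\end{equation}
The $\mathcal{N}_j$ form a decreasing exhaustive filtration of $\mathcal{M}$, and the annihilator of $\mathcal{N}_j/\mathcal{N}_{j+1}$ in $K[s]_{(\varpi)}$ is generated by $b(s+j)$. This is a unit for all but finitely many $j$, and it is not a unit for $j=0$. Fix $j>0$ with $\mathcal{N}_j=\mathcal{N}_{j+1}$. Then $\Psi=\mathcal{M}/\mathcal{N}_j$ is nonzero and is killed by a power of $\varpi$.

Choose a maximal ideal of $B$ in the support of $\Psi$. The completed local ring there is $\widehat{B}=K'[[x-a]]$, for a finite extension $K'/K$. By faithful flatness $\widehat{\Psi}:=\widehat{B}\otimes_B\Psi$ is nonzero. So its annihilator in $K[s]$ is $(\varpi^\ell)$ for some $\ell\geqslant1$.

Let $\theta$ be any derivation of the field $K$, continuous or not. Extend it to $K'$, and then to $\widehat{B}$ coefficientwise. Extend it further to $\widehat{B}\otimes_B\mathcal{M}$ by $\theta(s)=0$ and $\theta(f^s)=s\theta(f)f^{s-1}$. It commutes with the $\partial_i$, so
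\begin{equation}
\theta(\partial^\alpha f^{s+j+1})=\partial^\alpha\big((s+j+1)\theta(f)f^{s+j}\big)\in\widehat{B}\otimes_B\mathcal{N}_j.
\end{equation}
Since $\mathcal{N}_j=\mathcal{N}_{j+1}$, it follows that $\theta$ acts on $\widehat{\Psi}$. By the Leibniz rule, $\theta$ preserves the annihilator $(\varpi^\ell)$. As the characteristic is zero, $\varpi$ divides $\theta(\varpi)$, and comparing degrees gives $\theta(\varpi)=0$. So the coefficients of $\varpi$ are killed by every derivation of $K$, which means that they are algebraic over $\mathbf{Q}$.

For the estimate, choose $k$ with $b(-i)\neq0$ for all $i>k$. Let $\lambda$ be a root of $b$, with minimal polynomial $\mu\in\mathbf{Z}[s]$ of degree $d$. For $i>k$, the number $\mu(-i)$ is a nonzero integer of archimedean size $O(i^d)$. Hence $|\lambda+i|\geqslant c_1i^{-d}$ for a constant $c_1>0$. Let $i_0$ minimize $|\lambda+i|$ in the range $k<i\leqslant k+j$. The ultrametric inequality gives $|\lambda+i|\geqslant|i-i_0|$ in this range. Using $|n!|\geqslant|p|^n$ we get
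\begin{equation}
\prod_{i=k+1}^{k+j}|\lambda+i|\geqslant c_1(k+j)^{-d}|p|^j.
\end{equation}
Now multiply over the roots of $b$.
\end{proof}

\section{A Nakayama lemma for metrizable modules}\label{app:nak}

The following is a version of the Nakayama lemma for contramodules \cite{Positselski}. Metrizability provides the infinite sums needed for the usual telescoping argument.

\begin{lem}\label{lem:nak}
Let $Z$ be a Fr\'echet algebra and let $v_1,v_2,\ldots\in Z$. Put $a_0=1$ and $a_k=v_ka_{k-1}$. Suppose that there is a continuous linear map $\alpha:K^\N\to Z$ which sends the $k$-th basis vector $\delta_k$ to $a_k$. If $H$ is a metrizable right $Z$-module in $\V$ on which every $v_k$ acts invertibly, then $H=0$.
\end{lem}

\begin{proof}
We work in the homotopy category of $\V$ and identify $H\otimes K^\N$ with $H^\N$. Let $\mu:H\otimes Z\to H$ be the action, and let $r_k$ be the automorphism of $H$ given by $v_k$. Put $\Sigma=\mu(1\otimes\alpha):H^\N\to H$. Informally, $\Sigma$ sends $(h_k)$ to $\sum_kh_ka_k$.

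Let $\tau$ be the shift $\delta_k\mapsto\delta_{k+1}$ of $K^\N$. Let $\omega:K^\N\to Z^\N\simeq Z\otimes K^\N$ be the map $(\lambda_k)\mapsto(\lambda_kv_{k+1})$. The endomorphism $r=(\mu\otimes1)(1\otimes\omega)$ of $H^\N$ is $\prod_kr_{k+1}$, as one sees by composing with the projections. By associativity, $\Sigma r=\mu(1\otimes\alpha')$, where $\alpha'$ is the composite
\begin{equation}
K^\N\xrightarrow{\ \omega\ }Z\otimes K^\N\xrightarrow{1\otimes\alpha}Z\otimes Z\longrightarrow Z.
\end{equation}
This is a bounded, hence continuous, map of Fr\'echet spaces, and it sends $\delta_k$ to $v_{k+1}a_k=a_{k+1}$. So $\alpha'=\alpha\tau$, and therefore $\Sigma\circ(r-1\otimes\tau)=0$.

Define $\sigma:H\to H^\N$ by the components $\sigma_0=r_1^{-1}$ and $\sigma_k=r_{k+1}^{-1}\sigma_{k-1}$. Then $(r-1\otimes\tau)\sigma=1\otimes\delta_0$. Applying $\Sigma$ gives $0=\Sigma(1\otimes\delta_0)=\operatorname{id}_H$.
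\end{proof}

\begin{thebibliography}{ABLRS25}

\bibitem[ABLRS25]{ABLRS}
Johannes Ansch\"utz, Guido Bosco, Arthur-C\'esar Le Bras, Juan Esteban Rodr\'iguez Camargo, and Peter Scholze.
\newblock Analytic de Rham stacks of Fargues--Fontaine curves, 2025.
\newblock arXiv:2510.15196.

\bibitem[ABW21]{ABW}
Konstantin Ardakov, Andreas Bode, and Simon Wadsley.
\newblock $\wideparen{\mathcal{D}}$-modules on rigid analytic spaces III: weak holonomicity and operations.
\newblock {\em Compos. Math.}, 157, 2021.

\bibitem[AW19]{AW}
Konstantin Ardakov and Simon Wadsley.
\newblock $\wideparen{\mathcal{D}}$-modules on rigid analytic spaces I.
\newblock {\em J. Reine Angew. Math.}, 747:221--275, 2019.

\bibitem[BB21]{BB}
Thomas Bitoun and Andreas Bode.
\newblock Extending meromorphic connections to coadmissible $\wideparen{\mathcal{D}}$-modules.
\newblock {\em J. Reine Angew. Math.}, 778, 2021. arXiv:1812.05000.

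\bibitem[BBK20]{BBK}
Oren Ben-Bassat and Kobi Kremnizer.
\newblock Fr\'echet modules and descent, 2020.
\newblock arXiv:2002.11608.

\bibitem[Bod21]{Bode}
Andreas Bode.
\newblock Six operations for $\wideparen{\mathcal{D}}$-modules on rigid analytic spaces, 2021.
\newblock arXiv:2110.09398.

\bibitem[Bri70]{Brieskorn}
Egbert Brieskorn.
\newblock Die Monodromie der isolierten Singularit\"aten von Hyperfl\"achen.
\newblock {\em Manuscripta Math.}, 2:103--161, 1970.

\bibitem[DG02]{DG}
William Dwyer and John Greenlees.
\newblock Complete modules and torsion modules.
\newblock {\em Amer. J. Math.}, 124:199--220, 2002.

\bibitem[GR14]{GR}
Dennis Gaitsgory and Nick Rozenblyum.
\newblock Crystals and $\mathcal{D}$-modules.
\newblock {\em Pure Appl. Math. Q.}, 10(1):57--154, 2014.

\bibitem[Jia23]{Jiang}
Andy Jiang.
\newblock The derived ring of differential operators, 2023.
\newblock arXiv:2303.16083.

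\bibitem[Kas76]{Kashiwara}
Masaki Kashiwara.
\newblock $B$-functions and holonomic systems. Rationality of roots of $B$-functions.
\newblock {\em Invent. Math.}, 38:33--53, 1976.

\bibitem[Lur17]{HA}
Jacob Lurie.
\newblock {\em Higher Algebra}, 2017.

\bibitem[Mat16]{Mathew}
Akhil Mathew.
\newblock The Galois group of a stable homotopy theory.
\newblock {\em Adv. Math.}, 291:403--541, 2016.

\bibitem[MNM91]{MNM}
Zoghman Mebkhout and Luis Narv\'aez-Macarro.
\newblock La th\'eorie du polyn\^ome de Bernstein--Sato pour les alg\`ebres de Tate et de Dwork--Monsky--Washnitzer.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 24:227--256, 1991.

\bibitem[Nee92]{Neeman}
Amnon Neeman.
\newblock The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 25:547--566, 1992.

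\bibitem[Pos21]{Positselski}
Leonid Positselski.
\newblock Contramodules.
\newblock {\em Confluentes Math.}, 13(2), 2021.

\bibitem[RC24]{RC}
Juan Esteban Rodr\'iguez Camargo.
\newblock The analytic de Rham stack in rigid geometry, 2024.
\newblock arXiv:2401.07738.

\bibitem[Soo24]{Soor24}
Arun Soor.
\newblock A six-functor formalism for quasi-coherent sheaves and stratifications on rigid-analytic varieties, 2024.
\newblock arXiv:2409.07592.

\bibitem[Soo25]{Soor25}
Arun Soor.
\newblock $\wideparen{\mathcal{D}}$-modules are quasi-coherent sheaves on an analytic stack, 2025.
\newblock arXiv:2511.07792.

\end{thebibliography}
\end{document}
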